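\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\Fg}{{\mathfrak{g}}}
\newcommand{\Ft}{{\mathfrak{t}}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Open sums of adjoint orbits]{Open sums of adjoint orbits and
$L^2$--singular dichotomy: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright determined which sums of adjoint orbits in $\su(m)$, and which
products of conjugacy classes in $SU(m)$, have an interior point. We prove
his theorem by an induction on $m$ whose step is a perturbation that removes
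common eigenvectors. No root systems or dimension estimates for varieties are
needed.

We also prove his $L^2$--singular dichotomy without estimating characters.
The argument is independent of the first theorem and applies to every compact
connected simple Lie group and its Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $G$ be a compact connected simple Lie group and $\Fg$ its Lie algebra.
Write $O_X$ for the adjoint orbit through $X\in\Fg$ and $C_x$ for the
conjugacy class of $x\in G$. Our purpose is to give a short proof of the
following theorem of Wright \cite[Theorem 1.1]{Wr}.

Call a tuple of normal matrices \emph{exceptional} if it is a pair of
$2n\times 2n$ matrices, $n\geq 2$, each having two eigenvalues of
multiplicity $n$.

\begin{thm}\label{T:open}
Let $X_1,\ldots,X_k\in\su(m)$, or $x_1,\ldots,x_k\in SU(m)$, be non-scalar,
and let $q_i$ be the largest dimension of an eigenspace of the $i$--th matrix.
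Then $O_{X_1}+\cdots+O_{X_k}$, respectively $C_{x_1}\cdots C_{x_k}$, has
non-empty interior if and only if
$$\sum_{i=1}^k q_i\leq (k-1)m$$
and the tuple is not exceptional.
\end{thm}

A scalar matrix merely translates the sum or product, and adds $m$ to both
sides of the inequality. So nothing is lost by discarding such matrices at
the outset.

Every orbit and every conjugacy class carries a unique invariant probability
measure, its \emph{orbital measure}. For $SU(m)$ and $\su(m)$ the next
statement is Wright's \emph{$L^2$--singular dichotomy}
\cite[Theorem 1.2]{Wr}.

\begin{thm}\label{T:dich}
A convolution of finitely many orbital measures on $G$, or on $\Fg$, is
either singular to Haar measure or has a density in $L^2$.
\end{thm}

For powers of one orbital measure the dichotomy is due to Gupta, Hare and
Seyfaddini in the classical types \cite{GH1,GHS}; see \cite{HJSY} for the
exceptional types. We have not seen it stated for arbitrary convolutions
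outside type $A$.

Wright derives Theorem \ref{T:open} from two criteria valid for all root
systems, one proved by bounding the codimension of certain incidence
varieties and the other by transversality, and he verifies the first with a
counting inequality. Gupta and Hare \cite{GH2}, following methods of Graczyk
and Sawyer \cite{GS}, gave a second proof by induction on the rank. They
delete a most frequent eigenvalue from each matrix, and carry out the
inductive step by computing spans of root vectors. We use the same deletion,
but apply it to a statement of linear algebra.

A tuple of $m\times m$ matrices is \emph{irreducible} if its only common
invariant subspaces are $0$ and $\bC^m$. For a normal $m\times m$ matrix $A$,
let $r(A)$ be the codimension of a largest eigenspace, and let $O_A$ be the
set of unitary conjugates of $A$. On $\su(m)$ and $SU(m)$ these sets are the
adjoint orbits and the conjugacy classes. We call a tuple $(A_1,\ldots,A_k)$
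of non-scalar normal matrices \emph{admissible} if it is not exceptional and
$$\sum_{i=1}^k r(A_i)\geq m.$$
This is the condition of Theorem \ref{T:open}, because $r(A_i)=m-q_i$.

\begin{thm}\label{T:irr}
Let $A_1,\ldots,A_k$ be non-scalar normal $m\times m$ matrices. Then
$O_{A_1}\times\cdots\times O_{A_k}$ contains an irreducible tuple if and only
if $(A_1,\ldots,A_k)$ is admissible.
\end{thm}

The idea is this. Induction supplies a block diagonal tuple that is
irreducible on $\bC^{m-1}$. A non-trivial invariant subspace of a nearby
tuple can only be a line or a hyperplane, and for normal matrices either one
yields a common eigenvector. The inequality $\sum r(A_i)\geq m$ is just what
is needed to perturb common eigenvectors away.

The closest earlier argument is Gerhardt's \cite{Ge}. He determines when
conjugacy classes of the algebraic group $SL_m$ contain generators of a
Zariski dense subgroup, a deeper result from which Theorem \ref{T:irr} could
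be deduced for $m\geq3$. He too passes from $m-1$ to $m$ and uses that having
no invariant subspace of a given dimension is an open condition, and our
Lemmas \ref{L:eigen} and \ref{L:delete} have counterparts in
\cite[Lemmas 2.15 and 3.5]{Ge}. His proof relies on the maximal closed
subgroups of $SL_m$, with dimension computations for the base case. Our
observation is that irreducibility alone sustains the induction, so that
none of this is required. We use no result from the papers mentioned so far.

Theorem \ref{T:dich} holds because the density on $G$, when it exists,
becomes piecewise polynomial, and hence bounded, on multiplication by the
Weyl denominator. Piecewise polynomiality of this kind is well known from
Witten's volume formulas and multiple Bernoulli series \cite{BBV,BV} and from
Horn's problem \cite{CMZ}. We prove the version we need, which allows
singular classes. It replaces the character estimates of \cite{GHS} and the
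counting in \cite[Section 4]{Wr}. The passage from $G$ to $\Fg$ is the
wrapping argument of Dooley and Wildberger \cite{DW}.

Section \ref{S:crit} reduces Theorem \ref{T:open} to Theorem \ref{T:irr},
which is proved in Section \ref{S:opens}. Section \ref{S:dich} contains the
proof of Theorem \ref{T:dich} and can be read separately.

\section{The irreducibility condition}\label{S:crit}

The adjoint of a normal matrix is a polynomial in that matrix. Hence if a
subspace is invariant under a tuple of normal matrices, so is its orthogonal
complement.

The following application of Sard's theorem is standard; compare \cite{Ra} and
\cite[Propositions 2.1 and 2.2]{Wr}. It shows that Theorem \ref{T:irr}
implies Theorem \ref{T:open}.

\begin{prop}\label{P:sard}
A sum of adjoint orbits in $\su(m)$, or a product of conjugacy classes in
$SU(m)$, has non-empty interior if and only if one can choose a matrix from
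each orbit, or class, so as to form an irreducible tuple.
\end{prop}

\begin{proof}
By Sard's theorem and the submersion theorem, the interior is non-empty
exactly when the addition map, or the multiplication map, has surjective
derivative at some tuple. We compute the orthogonal complement of the image
of the derivative for the inner product $-\tr(XY)$ on $\su(m)$.

For addition at $(Y_1,\ldots,Y_k)$, the image is spanned by the brackets
$[B,Y_i]$ with $B\in\su(m)$. A matrix $Z\in\su(m)$ is orthogonal to these if
and only if it commutes with every $Y_i$.

For multiplication at $(y_1,\ldots,y_k)$, put $p_i=y_1\cdots y_i$ and
$p_0=I$. Replace $y_i$ by $e^{tB}y_ie^{-tB}$, differentiate the product at
$t=0$, and multiply on the right by $p_k^{-1}$. The result is
$$p_{i-1}Bp_{i-1}^{-1}-p_iBp_i^{-1}.$$
Thus $Z$ is orthogonal to the image if and only if
$p_i^{-1}Zp_i=p_{i-1}^{-1}Zp_{i-1}$ for all $i$. This says that $Z$ commutes
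with every $p_i$, or equivalently with every $y_i$.

It remains to see that a tuple commutes with some non-zero $Z\in\su(m)$
exactly when it is reducible. Given $Z$, its eigenspaces are proper invariant
subspaces. Conversely, the orthogonal projection $P$ onto a non-trivial
invariant subspace commutes with the tuple, and we take
$Z=\ii\,(mP-(\tr P)I)$.
\end{proof}

\section{Irreducible tuples and open sums in $\su(m)$}\label{S:opens}

In this section $A_1,\ldots,A_k$ are non-scalar normal $m\times m$ matrices,
$r_i=r(A_i)$, and $M=O_{A_1}\times\cdots\times O_{A_k}$. We start with the
two obstructions, both of them classical.

\begin{lem}\label{L:nec}
If $(A_1,\ldots,A_k)$ is not admissible, then every $(Y_1,\ldots,Y_k)\in M$
is reducible.
\end{lem}

\begin{proof}
If $\sum r_i<m$, choose a largest eigenspace of each $Y_i$. Their
intersection has codimension less than $m$, so it contains a common
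eigenvector.

In the exceptional case write $Y_i=a_iI+b_iS_i$ with $S_i^2=I$. Let $v$ be an
eigenvector of $S_1S_2$, with eigenvalue $c\neq0$. Then $S_2v=cS_1v$ and
$S_2S_1v=c^{-1}v$. So $v$ and $S_1v$ span an invariant subspace, which is
proper because $m\geq4$.
\end{proof}

The converse needs one lemma for the perturbation and one for the induction.

\begin{lem}\label{L:eigen}
If $\sum r_i\geq m$, then the tuples with no common eigenvector are dense in
$M$.
\end{lem}

\begin{proof}
Fix an eigenvalue $a_i$ of each $A_i$. The matrices $Y_i-a_iI$ have a common
non-zero null vector exactly when
$$\det\sum_{i=1}^k (Y_i-a_iI)^*(Y_i-a_iI)=0.$$
Their ranks add up to at least $m$, so we can take the $Y_i$ diagonal, with
entries ordered so that each diagonal position is non-zero in some
$Y_i-a_iI$. The determinant is then positive. As it is a real analytic
function on the connected manifold $M$, its zero set is nowhere dense. There
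are only finitely many choices of $(a_1,\ldots,a_k)$.
\end{proof}

Let $A_i'$ be a normal matrix of size $m-1$ whose spectrum is that of $A_i$
with one copy of a most frequent eigenvalue deleted.

\begin{lem}\label{L:delete}
If $m\geq4$ and $(A_1,\ldots,A_k)$ is admissible, then so is
$(A_1',\ldots,A_k')$.
\end{lem}

\begin{proof}
Each $A_i'$ is non-scalar, since either it retains every eigenvalue of $A_i$
or it has $m-1$ distinct eigenvalues. Say that $A_i$ is \emph{tied} if it has
more than one most frequent eigenvalue. If $A_i$ is not tied, then
$r(A_i')=r_i$. If it is tied, then
$$r(A_i')=r_i-1\geq m/2-1,$$
with equality only when its multiplicities are $(m/2,m/2)$.

If at most one $A_i$ is tied, then $\sum r(A_i')\geq\sum r_i-1\geq m-1$. If
two or more are tied, then $\sum r(A_i')\geq m-2$, and equality would force
$k=2$ and make $(A_1,A_2)$ exceptional. So $\sum r(A_i')\geq m-1$ in both
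cases.

Finally, suppose the new tuple is exceptional, so that $k=2$ and $m=2n+1$
with $n\geq2$. Since a most frequent eigenvalue was deleted, $A_1$ and $A_2$
both have multiplicities $(n+1,n)$. Then $r_1+r_2=2n<m$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:irr}}]
By Lemma \ref{L:nec} we need only find an irreducible tuple in $M$ when
$(A_1,\ldots,A_k)$ is admissible. A tuple in $M$ with no common eigenvector
has no invariant line and, taking orthogonal complements, no invariant
hyperplane. So Lemma \ref{L:eigen} settles the cases $m\leq3$.

Let $m\geq4$. By Lemma \ref{L:delete} and induction on $m$, there is a tuple
$Y\in M$ which is block diagonal for $\bC^m=\bC^{m-1}\oplus\bC$ and
irreducible on $\bC^{m-1}$. By Lemma \ref{L:eigen}, $Y$ is the limit of a
sequence of tuples in $M$ with no common eigenvector.

Suppose all of these are reducible. Then each has an invariant subspace whose
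dimension is between $2$ and $m-2$. Grassmannians are compact, so a
subsequence of these subspaces converges to a $Y$--invariant subspace $V$
with $2\leq\dim V\leq m-2$. But then $V\cap\bC^{m-1}$ is a $Y$--invariant
subspace of $\bC^{m-1}$ which is neither zero nor the whole space. This is a
contradiction.
\end{proof}

With Proposition \ref{P:sard}, this completes the proof of Theorem
\ref{T:open}.

\section{$L^2$--singular dichotomy}\label{S:dich}

We return to a general $G$. We may assume that $G$ is simply connected, since
pushing forward along a finite covering preserves orbital measures,
convolutions, singularity and square integrability.

Fix a maximal torus $T$ with Lie algebra $\Ft$ and Weyl group $\W$, and
identify $\Ft$ with its dual by an invariant inner product on $\Fg$. Let
$\rho$ be half the sum of the positive roots, and put
$\alpha^\vee=2\alpha/(\alpha,\alpha)$. The characters of $T$ are
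$e_\lambda(\exp H)=e^{\ii(\lambda,H)}$, where $\lambda$ is a weight, meaning
that every $(\lambda,\alpha^\vee)$ is an integer. Set
$$\delta=\sum_{\sigma\in\W}\sgn(\sigma)e_{\sigma\rho},\qquad
\chi_\lambda=\frac1\delta\sum_{\sigma\in\W}\sgn(\sigma)e_{\sigma\lambda},
\qquad
d_\lambda=\prod_{\alpha>0}\frac{(\lambda,\alpha^\vee)}{(\rho,\alpha^\vee)}.$$
We use Weyl's formulas in the following form \cite[Chapters IV and VI]{BtD}.
First, $\delta(\exp H)=\prod_{\alpha>0}2\ii\sin\frac{(\alpha,H)}2$. Second,
$\chi_\lambda=0$ if $d_\lambda=0$, and otherwise $\chi_\lambda$ extends to
plus or minus an irreducible character of $G$, with
$\chi_\lambda(1)=d_\lambda$; all irreducible characters arise in this way.
Third, $\int_G\varphi=|\W|^{-1}\int_T\varphi\,|\delta|^2$ for every
integrable or non-negative class function $\varphi$.

An \emph{exponential polynomial} is a finite sum of functions
$p(\lambda)e^{\ii(\lambda,H)}$, with $p$ a polynomial and $H\in\Ft$.

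\begin{lem}\label{L:spline}
Let $E$ be an exponential polynomial and $n\geq1$. Let $u$ be a distribution
on $T$ with $u(e_\lambda)=E(\lambda)d_\lambda^{-n}$ when $d_\lambda\neq0$,
and $u(e_\lambda)=0$ otherwise. Then, off a closed null set, $u$ is given by
a bounded function.
\end{lem}

\begin{proof}
Let $\beta_1,\ldots,\beta_N$ list the $\alpha^\vee$ with $\alpha>0$, each $n$
times. Let $b$ be the image of the complex measure
$$\prod_{j=1}^N 2\pi\ii\,(\rho,\beta_j)\left(s_j-\tfrac12\right)ds_j
\quad\text{on }[0,1]^N$$
under $s\mapsto\exp(2\pi\sum s_j\beta_j)$. For an integer $l$, the integral
$\int_0^1 2\pi\ii(s-\frac12)e^{2\pi\ii ls}\,ds$ is $1/l$ if $l\neq0$ and is
$0$ if $l=0$. Hence $b$ is the distribution corresponding to $E=1$.
Multiplying Fourier coefficients by a polynomial amounts to differentiation,
and multiplying them by an exponential to translation. So $u$ is a finite
linear combination of translates of derivatives of $b$. It therefore suffices
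to show that, off a closed null set, $b$ is a smooth function each of whose
derivatives is bounded.

Call a function on a Euclidean space \emph{piecewise polynomial} if it is
almost everywhere a finite sum of terms $p\cdot1_P$, with $p$ a polynomial
and $P$ a compact convex polytope. Integrating out one coordinate preserves
this class. Indeed, the fibres of $P$ are intervals whose endpoints are a
maximum and a minimum of finitely many affine functions, so the projection of
$P$ splits into finitely many polytopes on which both endpoints are affine.

The $\beta_j$ span $\Ft$, so in suitable linear coordinates
$s\mapsto2\pi\sum s_j\beta_j$ is a coordinate projection. Thus $b$ is the
image under $\exp$ of a piecewise polynomial density on $\Ft$. The images in
$T$ of the boundaries of the finitely many polytopes form the required null
set.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:dich}}]
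We treat the group first. Let $\mu$ be the convolution of the orbital
measures of $x_1,\ldots,x_k\in T$. Appending the identity if necessary, we
may assume $k\geq2$. The measure $\mu$ is the image of a smooth measure under
the multiplication map $C_{x_1}\times\cdots\times C_{x_k}\to G$, which is
real analytic with connected domain. If this map is nowhere a submersion,
then $\mu$ is singular by Sard's theorem. Otherwise it is a submersion off a
null set, so $\mu$ has a density $f$, which we may take to be a class
function. We show that $\delta f$ is essentially bounded on $T$. This
suffices, since
$$\int_G|f|^2=\frac1{|\W|}\int_T|\delta f|^2.$$

For $\psi=\sum c_\lambda e_\lambda\in C^\infty(T)$, put
$S\psi=\sum c_\lambda\chi_\lambda$ and $u(\psi)=\int S\psi\,d\mu$. Since
$|\chi_\lambda|\leq|d_\lambda|$ and $d_\lambda$ is a polynomial in $\lambda$,
the series converges uniformly on $G$ and $u$ is a distribution. On $T$ we
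have $\delta\cdot S\psi=\sum_\sigma\sgn(\sigma)\,\psi\circ\sigma$. So if
$\psi$ is supported where $\delta\neq0$, the integration formula gives
$$u(\psi)=\frac1{|\W|}\sum_{\sigma\in\W}\sgn(\sigma)
\int_T(\psi\circ\sigma)\,\overline\delta f=\int_T\psi\,\overline\delta f.$$
Thus $u=\overline\delta f$ off the null set $\{\delta=0\}$, and it remains to
check that Lemma \ref{L:spline} applies to $u$.

If $d_\lambda=0$ then $u(e_\lambda)=0$. By Schur's lemma an orbital measure
acts as a scalar in every irreducible representation, so for
$d_\lambda\neq0$,
\begin{equation}\label{E:coef}
u(e_\lambda)=\int\chi_\lambda\,d\mu
=d_\lambda^{1-k}\prod_{i=1}^k\chi_\lambda(x_i).
\end{equation}
Now fix $x=\exp H\in T$. Since $(\alpha,\rho)>0$ for $\alpha>0$, the function
$s\mapsto\delta(\exp(H+s\rho))$ vanishes at $s=0$ to some finite order
$a\geq0$. Differentiating $\delta\chi_\lambda$ along this curve $a$ times
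gives
$$\chi_\lambda(x)=c\sum_{\sigma\in\W}\sgn(\sigma)\,(\sigma\lambda,\rho)^a\,
e^{\ii(\sigma\lambda,H)},$$
with $c$ independent of $\lambda$. Hence $\prod_i\chi_\lambda(x_i)$ is an
exponential polynomial in $\lambda$, and the lemma applies with $n=k-1$.

For the algebra, let $\nu$ be the convolution of the orbital measures of
$X_1,\ldots,X_k\in\Ft$. We use Kirillov's character formula
\cite[Chapter 5]{Ki},
$$J(X)\chi_\lambda(\exp X)=d_\lambda\int_Ge^{\ii(\lambda,\Ad(g)X)}\,dg
\qquad(X\in\Fg),$$
in which $J$ is a smooth real invariant function, independent of $\lambda$,
with $J(0)=1$. Rescale the $X_i$ by a common factor so that they and the
support of $\nu$ lie in an open ball about $0$ on which $J>0$ and $\exp$ is a
diffeomorphism onto its image. Put $x_i=\exp X_i$ and define $\mu$ as above.
The Fourier transform of $\nu$ is the product of those of its factors, so for
$d_\lambda\neq0$ Kirillov's formula gives
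$$\int(\chi_\lambda\circ\exp)\,J\,d\nu
=d_\lambda\int e^{\ii(\lambda,X)}\,d\nu(X)
=d_\lambda^{1-k}\prod_{i=1}^kJ(X_i)\chi_\lambda(x_i).$$
A conjugation invariant measure is determined by its integrals against
characters. Comparing with \eqref{E:coef}, we obtain
$$\exp_*(J\nu)=J(X_1)\cdots J(X_k)\,\mu.$$
On the compact support of $\nu$, both $J$ and the Jacobian of $\exp$ are
bounded above and away from zero. So $\nu$ is singular if $\mu$ is, and has a
density in $L^2$ if $\mu$ does.
\end{proof}

\end{document}
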